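\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\title[Limit categories and a maximum principle]{Semiorthogonal decompositions of limit categories via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
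\newcommand{\cD}{\mathcal{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bgm}{B\mathbb{G}_m}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\IndL}{\operatorname{IndL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\IndCoh}{\operatorname{IndCoh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Grad}{\operatorname{Grad}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\wtmax}{\mathrm{wt}^{\mathrm{max}}}

\begin{document}
\begin{abstract}
Toda proved that the limit category of a quasi-smooth symmetric stack is compactly generated and decomposes along a $\Theta$-stratification, under four conditions on the strata. We show that one condition suffices: each stratum should be smooth over its center. Numerical data, good moduli spaces, local finiteness and quasi-smoothness are not needed, and only a weak symmetry along the strata is used. The proof rests on a maximum principle for weights and also applies in positive characteristic.

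We then show that the remaining condition cannot be removed. For quasi-smooth quotient stacks it is equivalent to a stable form of the decomposition, and without it the limit category need not be compactly generated.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Overview and main results}
Limit categories were introduced by P\u{a}durariu and Toda~\cite{PT} as the automorphic side of the Dolbeault geometric Langlands conjecture. They consist of coherent sheaves whose weights satisfy a bound at every graded point $\bgm\to\fM$. Along a Harder--Narasimhan stratification they behave like categories of D-modules: restriction to an open union of strata has a left adjoint, and each stratum contributes a single semiorthogonal summand. Toda~\cite{T1} extended this structure to quasi-smooth symmetric stacks, for $\Theta$-stratifications of a restricted kind.

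In this paper we determine which of these restrictions are needed. We prove the decomposition for every $\Theta$-stratification of a symmetric stack whose strata are smooth over their centers, with no condition on the singularities of the stack. We also prove a converse, and we give a counterexample to compact generation when the smoothness fails.

\subsection{Background}\label{subsec:background}
Let $\fM$ be a derived stack in characteristic zero, with a $\Theta$-stratification indexed by a locally finite subset of $\mathbb{R}_{\geq 0}$. We write
\begin{align*}
\fZ_\mu\stackrel{q_\mu}{\longleftarrow}\fS_\mu\stackrel{p_\mu}{\longrightarrow}\fM_{\preceq\mu}
\end{align*}
for the strata and their centers. The main result of~\cite{T1}, Theorem~1.1 there, states that the ind-limit category $\IndL(\fM)_\delta$ is compactly generated, and that its compact objects decompose into limit categories of the centers and of the semistable locus. It assumes the following:
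\begin{enumerate}
\item each $\fM_{\preceq\mu}$ is quasi-smooth, QCA and symmetric, with separated diagonal;
\item the stratification comes from a linear form and a quadratic norm on the component lattice;
\item $\mathcal{H}^{-1}(\bL_\fM|_z)$ has non-negative weights for every $z\in\fZ_\mu(k)$;
\item each $\fZ_\mu$ has a good moduli space.
\end{enumerate}
Here \emph{symmetric} means that the K-theory class of $\bL_\fM|_x$ is self-dual at every point $x$. For a quasi-smooth stack, condition~(iii) says exactly that $q_\mu$ is smooth. The case of Higgs bundles and the case of symmetric representations were treated earlier in~\cite{PT}. The underlying weight conditions go back to~\cite{SVdB,HLS,HL3}. They also define the summands in the decompositions of $\Coh(\fM)$ constructed in~\cite{BPT} for stacks with good moduli spaces.

\subsection{Semiorthogonal decompositions of the limit category}
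From now on $k$ is an algebraically closed field of any characteristic. Stacks are quasi-separated with smooth affine stabilizers; the smoothness is automatic in characteristic zero. In Section~\ref{sec:limit} we define $\IndL(\fM)_\delta$ and its subcategory $\LL(\fM)_\delta$ of compact objects whenever $\bL_\fM$ is perfect. The definition agrees with that of~\cite{T1} for quasi-smooth symmetric stacks.

On the center $\fZ$ of a $\Theta$-stratum, write $\bL_\fM|_\fZ=\bL^{<0}\oplus\bL^0\oplus\bL^{>0}$ according to the canonical grading. We call the stratum \emph{balanced} if
\begin{align}\label{eq:balanced}
c_\xi(\bL^{<0})=c_\xi\bigl((\bL^{>0})^\vee\bigr)\quad\text{for all }\xi\colon\bgm\to\fZ,
\end{align}
where $c_\xi$ denotes the sum of the positive $\xi$-weights. Every $\Theta$-stratum of a symmetric stack is balanced.

\begin{thm}\emph{(Theorem~\ref{thm:general}, Lemma~\ref{lem:balanced})}\label{intro:main}
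Let $\fM$ be a derived stack with perfect cotangent complex, with a $\Theta$-stratification indexed by a well-ordered set $I$ with least element $0$. Suppose that for each $\mu\neq0$ the stratum $\fS_\mu$ is balanced and $q_\mu$ is smooth. Then there is a semiorthogonal decomposition, in decreasing order of $\mu$,
\begin{align}\label{intro:sod}
\LL(\fM)_\delta=\bigl\langle\Upsilon_\mu\LL(\fZ_\mu)_{\delta_\mu},\ j_!\LL(\fM_{\preceq0})_\delta:\mu\in I\setminus\{0\}\bigr\rangle.
\end{align}
Here $\delta_\mu=(\delta+\frac12\det\bL_{p_\mu})|_{\fZ_\mu}$, the functors $\Upsilon_\mu$ and $j_!$ are fully faithful, and $j_!$ is left adjoint to restriction.

Moreover, $\IndL(\fM)_\delta$ is compactly generated if and only if $\IndL(\fM_{\preceq0})_\delta$ and all $\IndL(\fZ_\mu)_{\delta_\mu}$ are. This holds in particular if $\fM_{\preceq0}$ and the $\fZ_\mu$ are quasi-compact.
\end{thm}

Thus conditions (ii) and (iv) disappear, and only~\eqref{eq:balanced} is left of condition~(i). For two large classes of stacks, no hypothesis on the stratification remains.

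\begin{cor}\emph{(Subsection~\ref{subsec:examples})}\label{intro:cor}
If $\bL_\fM$ is self-dual, or if $\fM$ is smooth and quasi-symmetric, then the conclusions of Theorem~\ref{intro:main} hold for every $\Theta$-stratification of $\fM$.
\end{cor}

\subsection{Necessity of the smoothness condition}
It is natural to ask whether condition~(iii) can be removed as well. The answer is negative, both for the decomposition and for compact generation. For a vector bundle $W$ on $\fM$, let $\fM_W$ be the total space of $W\oplus W^\vee$. It is symmetric if $\fM$ is, and a $\Theta$-stratum $\fS\subset\fM$ induces a $\Theta$-stratum $\fS_W\subset\fM_W$.

\begin{thm}\emph{(Subsection~\ref{subsec:converse})}\label{intro:converse}
Let $\fM$ be quasi-compact and quasi-smooth in characteristic zero, let $\fS$ be a balanced $\Theta$-stratum with center $\fZ$, and fix $\delta$.
\begin{enumerate}
\item Suppose that the stabilizers of $\fZ$ have rank one. Then~\eqref{intro:sod} holds for $(\fM,\fS)$ if and only if $\fS\to\fZ$ is smooth.
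\item Suppose that $\fM$ is the quotient of a derived algebraic space by $\mathrm{GL}_N$. Then~\eqref{intro:sod} holds for $(\fM_W,\fS_W)$ for every $W$ if and only if $\fS\to\fZ$ is smooth.
\end{enumerate}
\end{thm}

In higher rank there is no such converse for $\fM$ alone, since all the limit categories become zero after taking the product with $B\mathrm{SL}_2$.

\begin{thm}\emph{(Subsection~\ref{subsec:counter})}\label{intro:counter}
In characteristic zero there is a stack $\fM$ with a locally finite $\Theta$-stratification satisfying conditions \textup{(i), (ii), (iv)} of Subsection~\ref{subsec:background}, such that $\IndL(\fM)_0$ is not compactly generated.
\end{thm}

For sheaves on surfaces where (iii) is unavailable, Toda~\cite{T2} proposes to work with singular support quotients. We do not consider those here.

\subsection{The maximum principle}
The main step is to show that the window extension of an object across a stratum stays in the limit category. In~\cite{T1} this is reduced, through reductive slices and Koszul duality, to the theorem of~\cite{PT} on symmetric representations. We argue directly. Let $\lambda$ be the canonical cocharacter at a point of the center, and let $\xi$ commute with $\lambda$. Let $h(s)$ be the amount by which the weight bound fails at $\xi+s\lambda$. The bounds away from the stratum force $h$ to be convex wherever it is positive. The window condition controls the slopes of $h$ at $\pm\infty$. Together they give $h\leq0$.

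The other ingredients are adapted from earlier work. Torus charts for a stratum, its weight filtration, and the strategy for the window theorem are due to Halpern-Leistner~\cite{HL1,HL3}. The passage to infinitely many strata follows Drinfeld--Gaitsgory~\cite{DG2}, as in~\cite{PT,T1}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} treats charts and weight filtrations. Section~\ref{sec:limit} defines limit categories on arbitrary derived stacks. Section~\ref{sec:sod} proves the maximum principle and Theorem~\ref{intro:main}. Section~\ref{sec:examples} contains examples and the proofs of the other three statements.

\subsection{Notation and conventions}
Stacks are derived algebraic $1$-stacks, locally almost of finite type over $k$, and all functors are derived. We write $\Coh$ for bounded complexes with coherent cohomology, and $\Hom$ for the complex of morphisms. In $\langle\mathcal{A},\mathcal{B}\rangle$ we have $\Hom(\mathcal{B},\mathcal{A})=0$. Cocharacters are written additively, and $d_+:=\max(d,0)$. The weights of a graded complex are those of its cohomology, with $\wtmax(0)=-\infty$. For a perfect complex $P$ and a graded point $\nu$, we set
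\begin{align*}
c_\nu(P):=\sum_{w>0}w\cdot\chi\bigl((\nu^*P)_w\bigr).
\end{align*}
This is additive in $P$ and locally constant in $\nu$, and $c_\nu(P)-c_\nu(P^\vee)$ is the weight of $\nu^*\det P$.

We use two standard consequences of coherent approximation on a quasi-compact stack. A coherent complex on an open substack has a coherent extension. A map from a coherent complex to a bounded below complex supported on a closed subset factors through a coherent complex supported on that subset.

\section{Filtered and graded objects and local charts}\label{sec:prelim}
This section sets up the local models and the weight filtration on a $\Theta$-stratum.

\subsection{Koszul complexes and charts}\label{subsec:koszul}
Let $T$ be a torus. A \emph{pointed $T$-scheme} is an affine derived $T$-scheme $X=\Spec R$ with a fixed point $o\in X(k)$. Equivariant complexes on $X$ are graded $R$-modules, and $\langle d\rangle$ denotes raising weights by $d$. To \emph{shrink} $X$ is to invert an invariant function which is non-zero at $o$. Every invariant open neighborhood of $o$ contains a shrinking. A closed immersion of pointed $T$-schemes whose cotangent complex vanishes at $o$ becomes an isomorphism after shrinking.

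For $f\in\pi_0R$ homogeneous of weight $d$, let $K(f;E)$ be the cone of $f\colon E\langle d\rangle\to E$. For a sequence $f=(f_1,\dots,f_n)$ we iterate this; the cohomology of $K(f;E)$ is then a module over $\pi_0R/(f)$. We call $f$ a system of \emph{coordinates} if its zero set is $\{o\}$. It is \emph{minimal} if it also gives a basis of $\mathfrak{m}_o/\mathfrak{m}_o^2$. Minimal coordinates exist after shrinking.

Let $f$ be minimal and let $\eta$ be a cocharacter. Modulo any power of $\mathfrak{m}_o$, a function of positive $\eta$-weight lies in the ideal generated by the $f_i$ of positive $\eta$-weight. By Krull's intersection theorem, after shrinking this ideal contains all functions of positive $\eta$-weight. The same holds for negative weights. In particular the $f_i$ of non-zero $\eta$-weight then define the classical fixed locus of $\eta$.

\begin{lemma}\label{lem:koszul}
Let $T=\Gm$, and let $N\neq0$ be a graded module with finite-dimensional total cohomology. If $f$ has weight $d$ and acts nilpotently on $H^*(N)$, then $\wtmax K(f;N)=\wtmax N+d_+$.
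\end{lemma}
\begin{proof}
Put $v=\wtmax N$. The cone has weights at most $v+d_+$. Its part of that weight is $N_v[1]$ if $d>0$ and $N_v$ if $d<0$. If $d=0$, it is the cone of an endomorphism of $N_v$ which is not invertible.
\end{proof}

We use the following case of the slice theorem.
\begin{thm}\emph{(\cite[Theorem~1.1]{AHR}, \cite[Theorems~1.6 and~1.13]{AHHR})}\label{thm:slice}
Let $\fM$ be quasi-separated with affine stabilizers, let $x\in\fM(k)$ have smooth stabilizer $G_x$, and let $T\subset G_x$ be a torus. There are a pointed $T$-scheme $X$ and a smooth map $g\colon X/T\to\fM$ which sends $o$ to $x$, induces the inclusion $T\subset G_x$, and satisfies $g^{-1}(BG_x)=BT$.
\end{thm}

A \emph{chart} at $\nu\colon\bgm\to\fM$ is a smooth map $g\colon X/\Gm\to\fM$, with $X$ a pointed $\Gm$-scheme, which restricts to $\nu$ at $o$. The scheme in Theorem~\ref{thm:slice} gives a chart at every cocharacter of $T$.

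\subsection{\texorpdfstring{$\Theta$}{Theta}-strata}
We recall some facts from~\cite{HL2,HL3}. Put $\Theta=\mathbb{A}^1/\Gm$, $\Filt(\fM)=\mathrm{Map}(\Theta,\fM)$ and $\Grad(\fM)=\mathrm{Map}(\bgm,\fM)$. At a graded point, the cotangent complexes of these two stacks are the parts of $\bL_\fM$ of weights $\leq0$ and $0$. Both constructions preserve smooth maps.

A \emph{$\Theta$-stratum} is an open and closed substack $\fS\subset\Filt(\fM)$ on which evaluation at $1$ is a closed immersion $p$. It has a center $\fZ\subset\Grad(\fM)$, a projection $q\colon\fS\to\fZ$, and a section $\sigma$ of $q$. We write $j\colon\fM^\circ\hookrightarrow\fM$ for the complement. A \emph{$\Theta$-stratification} is a cover by an increasing well-ordered family of open substacks $\fM_{\preceq\mu}$, together with $\Theta$-strata $\fS_\mu\subset\fM_{\preceq\mu}$ for $\mu\neq 0$ whose complements are $\bigcup_{\mu'\prec\mu}\fM_{\preceq\mu'}$.

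Every $z\in\fZ(k)$ carries a canonical central cocharacter $\lambda$ of $\Aut(z)$, and complexes on $\fZ$ decompose according to its weights. We have
\begin{align}\label{eq:cot}
\sigma^*\bL_q=\bL^{<0},\quad\bL_\fZ=\bL^0,\quad\sigma^*\bL_p=\bL^{>0}[1].
\end{align}
Since $\mathcal{H}^0(\bL_p)=0$, the Lie algebra $\mathfrak{g}_x$ of the stabilizer of $x=p\sigma(z)$ has non-negative $\lambda$-weights.

Multiplication on $\Theta$ induces $\act\colon\Theta\times\fS\to\fS$, which is the identity over $1$ and $\sigma q$ over $0$. Thus every point $s$ of $\fS$ specializes to $\sigma q(s)$. It follows that $q$ is quasi-compact, and that $q$ is smooth if and only if no $\bL^{<0}|_z$ has cohomology in negative degrees. For quasi-smooth $\fM$, this is condition~(iii) of Subsection~\ref{subsec:background}.

Fix $z\in\fZ(k)$ and a maximal torus $T\subset\Aut(z)$. Take $g\colon X/T\to\fM$ as in Theorem~\ref{thm:slice}. Let $X^+=\Spec R^+$ and $X^0=\Spec R^0$ be the derived attracting and fixed loci of $\lambda$. Choose minimal coordinates $f=(f^+,f^-,f^0)$, grouped by the sign of their $\lambda$-weights.

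\begin{lemma}\label{lem:chart}
After shrinking, the following hold, where weights are taken with respect to $\lambda$.
\begin{enumerate}
\item $\bL_g|_o$ has non-positive weights, $(X/T)\times_\fM\fS=X^+/T$, and $X^0/T\to\fZ$ is smooth.
\item If a graded $R$-module $N$ has weights $\geq w$, then so does $R^+\otimes_RN$, and $N\to R^+\otimes_RN$ is an isomorphism in weight $w$. If $N$ has weights $\leq w$, then so does the graded module $\mathrm{RHom}_R(R^+,N)$, and its map to $N$ is an isomorphism in weight $w$.
\item If $q$ is smooth, then $X^0$ is the derived zero locus of $f^-$ on $X^+$, and the span of $f^-$ has class $[\bL_q|_z]+[\bL_g|_o^{<0}]$ in $K(BT)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\bL_g|_o=(\mathfrak{g}_x/\mathfrak{t})^\vee$, which gives the first claim. The stacks $X^+/T$ and $X^0/T$ are open and closed in $\Filt(X/T)$ and $\Grad(X/T)$. After discarding the components of $X^+$ which miss $o$, they map smoothly to $\fS$ and $\fZ$. The closed immersion $X^+/T\to(X/T)\times_\fM\fS$ has cotangent fiber $\bL_g|_o^{>0}[1]=0$.

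(ii) Resolve $R$ by graded polynomial algebras $R_n$. Then $R^+$ is the geometric realization of $R\otimes_{R_n}R_n^+$, where $R_n^+$ is the quotient by the variables of positive weight. By the Koszul resolution of $R_n^+$, the cone of $R\to R^+$ is built by colimits from the modules $R\langle d\rangle$ with $d>0$. Both claims follow.

(iii) The cotangent fiber of $X^+\to X^0$ at $o$ is $\bL_X|_o^{<0}$, an extension of $\bL_g|_o^{<0}$ by $\bL_q|_z$. It has no cohomology in negative degrees, so it is the span of $f^-$. Hence the inclusion of $X^0$ in the derived zero locus of $f^-$ has vanishing cotangent complex at $o$.
\end{proof}
We call such a chart \emph{adapted} at $z$.

\subsection{The weight filtration}\label{subsec:filtration}
Complexes on $\Theta\times\fS$ are filtered complexes on $\fS$. So for $F\in\QCoh(\fS)$, the pull-back $\act^*F$ gives an exhaustive filtration $\cdots\to F_{\geq w+1}\to F_{\geq w}\to\cdots$ of $F$ with
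\begin{align}\label{eq:gr}
\mathrm{gr}_wF=q^*(\sigma^*F)_w,\qquad\sigma^*(F_{\geq w})=\bigoplus_{v\geq w}(\sigma^*F)_v.
\end{align}
This is the baric structure of~\cite[Section~1.1]{HL3}. The two formulas follow by restricting $\act$ to $\bgm\times\fS$ and to $\Theta\times\fZ$; both restrictions factor through $\bgm\times\fZ$.

Call $F$ \emph{finite} if $\act^*F$ has coherent cohomology sheaves. Objects of $\Coh(\fS)$ are finite. If $q$ is smooth, then $\act$ and $\sigma$ are maps between smooth $\fZ$-stacks, so they have finite Tor dimension. In that case every complex with coherent cohomology sheaves is finite.

\begin{lemma}\label{lem:baric}
Let $G$ be finite, and suppose that $\sigma^*G$ has weights $\leq w$. Then $G_{\geq w+1}=0$. If $\sigma^*F$ has weights $\geq w$, then $\sigma^*$ induces an isomorphism
\begin{align*}
\Hom(F,G)\cong\Hom\bigl((\sigma^*F)_w,(\sigma^*G)_w\bigr).
\end{align*}
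\end{lemma}
\begin{proof}
For each $i$, finite generation gives $\mathcal{H}^i(G_{\geq v})=0$ for $v\gg0$, locally on $\fS$. The transition maps are isomorphisms for $v>w$, so $G_{\geq w+1}=0$. Also $F_{\geq v}=F$ for $v\leq w$. Hence filtered maps $\act^*F\to\act^*G$ are the same as maps $\mathrm{gr}_wF\to\mathrm{gr}_wG$. If $\phi\colon F\to G$ satisfies $\sigma^*\phi=0$, then $\act^*\phi=0$, and so $\phi=0$. Conversely, a map $\psi$ of the weight $w$ parts is the restriction of
\begin{align*}
F\to\mathrm{gr}_wF\xrightarrow{q^*\psi}\mathrm{gr}_wG=G_{\geq w}\to G.
\end{align*}
Applying this to all shifts of $G$ proves the lemma.
\end{proof}

\section{Limit categories for derived stacks}\label{sec:limit}
In this section, we express the weight condition through an invariant which makes sense without quasi-smoothness.

\subsection{The top weight}
Let $X$ be a pointed $\Gm$-scheme with coordinates $f_i$ of weights $d_i$. For $E\in\Coh(X/\Gm)$, set
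\begin{align*}
a^X(E):=\wtmax K(f;E)-\sum_i(d_i)_+.
\end{align*}
By Lemma~\ref{lem:koszul} this is unchanged when coordinates are added, so it is independent of $f$. It is also unchanged by shrinking. It is a variant of the $a$-invariant of graded commutative algebra~\cite{GW}.

\begin{defn}
For $E\in\Coh(\fM)$ and a chart $g\colon X/\Gm\to\fM$ at $\nu$, we set
\begin{align*}
a_E(\nu):=a^X(g^*E)+c_\nu(\bL_g)\in\mathbb{Z}\cup\{-\infty\}.
\end{align*}
\end{defn}

\begin{lemma}\label{lem:functorial}
The number $a_E(\nu)$ is independent of the chart. For a map $\phi\colon\fN\to\fM$ and a graded point $\nu$ of $\fN$, we have
\begin{align*}
a_{\phi^*E}(\nu)&=a_E(\phi\nu)-c_\nu(\bL_\phi)&&\text{if $\phi$ is quasi-smooth,}\\
a_{\phi_*F}(\phi\nu)&=a_F(\nu)&&\text{if $\phi$ is a closed immersion.}
\end{align*}
\end{lemma}
\begin{proof}
First let $\phi\colon X'\to X$ be a quasi-smooth map of pointed $\Gm$-schemes. We claim that
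\begin{align}\label{eq:affine}
a^{X'}(\phi^*E)=a^X(E)-c_\nu(\bL_\phi).
\end{align}
After shrinking, $\phi$ factors as the inclusion of a derived zero locus of homogeneous functions $h$, followed by a projection $X\times V\to X$ with $V$ a representation. For the projection, add a basis of $V^\vee$ to the coordinates; the Koszul complex is unchanged. For the zero locus, use $K(f;\phi^*E)=K(f,h;E)$, and note that $\bL_\phi|_o$ is the span of $h$ placed in degree $-1$. This proves~\eqref{eq:affine}.

In general, let $X'$ and $X$ be charts at $\nu$ and $\phi\nu$. The diagonal $\Gm$ acts on the algebraic space $Y=X'\times_\fM X$ and fixes the tautological point over $(o,o)$. Take a chart $X''/\Gm\to Y/\Gm$ at this point. The two resulting $\Gm$-torsors on $X''/\Gm$ agree at $o$, hence after shrinking. So the chart comes from an equivariant map $X''\to Y$. Applying~\eqref{eq:affine} to $X''\to X'$ and to $X''\to X$ gives the first formula, for any choice of the two charts. The case $\phi=\mathrm{id}$ is independence of the chart. For the second formula, pull back a chart and its coordinates along $\phi$.
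\end{proof}

We have $a_E(\nu)=-\infty$ exactly when $\nu$ lies outside $\Supp E$, and $a_E(n\nu)=na_E(\nu)$ for $n>0$. For any $r$, the condition $a_E(\nu)\leq r$ defines a thick subcategory.

Let $g\colon X/\Gm\to\fM$ be a chart at $\nu$. Let $f'$ be a sequence of functions of non-zero weights $d_i$ which defines the classical fixed locus $X^\nu$. The complex $N=K(f';g^*E)$ has finitely many non-zero weight parts $N_v$, and their cohomology sheaves are coherent on $X^\nu$. Each $x\in X^\nu(k)$ gives a graded point $\nu_x$ of $\fM$.

\begin{lemma}\label{lem:usc}
We have
\begin{align}\label{eq:nearby}
a_E(\nu_x)=\max\{v:x\in\Supp N_v\}-\sum_i(d_i)_++c_{\nu_x}(\bL_g).
\end{align}
In particular, $a_E$ is upper semicontinuous on $\Grad(\fM)$.
\end{lemma}
\begin{proof}
Complete $f'$ to coordinates at $x$ by functions $h$ of weight zero. By Nakayama's lemma, $K(h;N_v)\neq0$ if and only if $x\in\Supp N_v$. This proves~\eqref{eq:nearby}. The last term is locally constant, and $X^\nu\to\Grad(\fM)$ is open, so semicontinuity follows.
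\end{proof}

\subsection{Definition of limit categories}
A \emph{bound} on $\fM$ is a locally constant real function $m$ on $\Grad(\fM)$ with $m(n\nu)=nm(\nu)$ for $n\geq0$. A \emph{linear form} $\delta$ is a bound which is additive on the cocharacters of each torus in a stabilizer. Real line bundles define linear forms, as do the elements of the dual component lattice used in~\cite{T1}.

\begin{defn}
For a quasi-compact stack $\fM$ and a bound $m$, we set
\begin{align*}
\LL(\fM,m):=\{E\in\Coh(\fM):a_E(\nu)\leq m(\nu)\text{ for all }\nu\colon\bgm\to\fM\}.
\end{align*}
For general $\fM$, we set $\IndL(\fM,m):=\lim_\fU\Ind\LL(\fU,m)$, where $\fU$ runs over the quasi-compact open substacks, and we let $\LL(\fM,m)$ be its subcategory of compact objects. If $\bL_\fM$ is perfect, we write $\LL(\fM)_\delta$ and $\IndL(\fM)_\delta$ for the categories attached to
\begin{align*}
m_\delta(\nu):=\delta(\nu)-\tfrac12c_\nu(\bL_\fM).
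\end{align*}
\end{defn}

\begin{lemma}
For quasi-smooth symmetric stacks in characteristic zero, these are the categories of~\cite[Definitions~3.4 and~3.8]{T1}.
\end{lemma}
\begin{proof}
The definition in~\cite{T1} uses quasi-smooth maps $\rho\colon V[-1]/\Gm\to\fM$ extending $\nu$, where $V[-1]=\Spec\Sym(V^\vee[1])$. It requires the weights of the complex underlying $\rho^*E$ to lie in an interval with upper end $\delta(\nu)+\frac12c_\nu(\bL_\fM)+c_\nu(V^\vee)$. The condition at the lower end is the condition at the upper end for $-\nu$. The empty sequence is a system of coordinates on $V[-1]$, so Lemma~\ref{lem:functorial} gives
\begin{align*}
\wtmax(\rho^*E)=a_E(\nu)+c_\nu(\bL_\fM)+c_\nu(V^\vee).
\end{align*}
The condition is therefore $a_E(\nu)\leq m_\delta(\nu)$.
\end{proof}

\subsection{Functors associated with a \texorpdfstring{$\Theta$}{Theta}-stratum}
Let $\fS$ be a $\Theta$-stratum such that $q$ is quasi-smooth, and put $\Upsilon=p_*q^*\colon\Coh(\fZ)\to\Coh(\fM)$. For a graded point $\xi$ of $\fZ$, we set
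\begin{align*}
b_E(\xi):=a_E(p\sigma\xi)+c_\xi(\bL^{<0}),\qquad m'(\xi):=m(p\sigma\xi)+c_\xi(\bL^{<0}).
\end{align*}
Then $m'$ is a bound on $\fZ$. For $z\in\fZ(k)$ with canonical cocharacter $\lambda$, we set
\begin{align*}
\hi_z(E):=b_E(\lambda),\qquad\lo_z(E):=-b_E(-\lambda).
\end{align*}
Inequalities written without $z$ are required at all $z$.

\begin{lemma}\label{lem:center}
We have $b_{\Upsilon A}=a_A$ for $A\in\Coh(\fZ)$. If $\fM$ is quasi-compact, then $E\in\Coh(\fM)$ lies in $\LL(\fM,m)$ if and only if $j^*E\in\LL(\fM^\circ,m)$ and $b_E\leq m'$.
\end{lemma}
\begin{proof}
The identity follows from Lemma~\ref{lem:functorial}. A graded point of $\fM$ lies in $\fM^\circ$ or has the form $p\nu$. In the second case $\act$ gives a map $\Theta\to\Grad(\fM)$ which specializes $p\nu$ to $p\sigma q\nu$. By Lemma~\ref{lem:usc}, the inequality $a_E\leq m$ at $p\sigma q\nu$ implies the one at $p\nu$.
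\end{proof}

In particular, $\hi_z(\Upsilon A)$ and $\lo_z(\Upsilon A)$ are the largest and the smallest $u$ such that $z\in\Supp A_u$. One sees this by using $X^0$ as a chart of $\fZ$.

We call $m$ \emph{compatible} with $\fS$ if $m'(\xi+\lambda)=m'(\xi)+m'(\lambda)$ for all $z\in\fZ(k)$ and all cocharacters $\xi$ of $\Aut(z)$.

\begin{lemma}\label{lem:balanced}
If $\fS$ is balanced, then $m_\delta$ is compatible with $\fS$, and $(m_\delta)'$ is the bound $m_{\delta'}$ on $\fZ$ attached to $\delta'=(\delta+\frac12\det\bL_p)|_\fZ$.
\end{lemma}
\begin{proof}
By~\eqref{eq:balanced} and~\eqref{eq:cot},
\begin{align*}
(m_\delta)'(\xi)=\delta(\xi)-\tfrac12c_\xi(\bL^{>0})+\tfrac12c_\xi(\bL^{<0})-\tfrac12c_\xi(\bL^0)=\delta'(\xi)-\tfrac12c_\xi(\bL_\fZ).
\end{align*}
Here $\delta'$ is linear, and $\lambda$ acts trivially on $\bL_\fZ$.
\end{proof}

\section{Semiorthogonal decomposition of the limit category}\label{sec:sod}
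Until Subsection~\ref{subsec:general}, the stack $\fM$ is quasi-compact and $\fS$ is a $\Theta$-stratum such that $q$ is smooth.

Take an adapted chart at $z$ and $E\in\Coh(\fM)$, and write $E$ also for $g^*E$. Let $P$ be the finite set of $T$-weights of $K(f;E)$. Let $\beta_1,\dots,\beta_r$ be the weights of $f^+$, and put $e=\sum_i\langle\lambda,\beta_i\rangle$. In the definition of $b_E$, the contributions of $f^-$, $\bL_g^{<0}$ and $\bL^{<0}$ cancel by Lemma~\ref{lem:chart}(iii). So for every cocharacter $\eta$ of $T$ we have
\begin{align}\label{eq:b}
b_E(\eta)=\max_{\chi\in P}\langle\eta,\chi\rangle-\sum_{i=1}^r\langle\eta,\beta_i\rangle_++\kappa(\eta).
\end{align}
Here $\kappa$ collects the contributions of $f^0$ and $\bL_g^0$, so that $\kappa(\eta+\lambda)=\kappa(\eta)$ and $\kappa(0)=0$. In particular,
\begin{align}\label{eq:hilo}
\hi_z(E)=\max_{\chi\in P}\langle\lambda,\chi\rangle-e,\qquad\lo_z(E)=\min_{\chi\in P}\langle\lambda,\chi\rangle.
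\end{align}

\subsection{The window theorem}
Halpern-Leistner proved the window theorem for $\Coh$ for singular GIT quotients under his conditions (A) and (L+)~\cite{HL1}, and for quasi-smooth stacks in characteristic zero under condition~(iii)~\cite{HL3}. We include a proof of the version that we need.

\begin{lemma}\label{lem:extreme}
Let $E\in\Coh(\fM)$ and $u\in\mathbb{Z}$. Then $\lo(E)\geq u$ if and only if $\sigma^*p^*E$ has weights $\geq u$, and $\hi(E)\leq u$ if and only if $\sigma^*p^!E$ has weights $\leq u$. In each case the weight $u$ part lies in $\Coh(\fZ)$. Moreover, $\lo(E)$ is bounded below and $\hi(E)$ is bounded above.
\end{lemma}
\begin{proof}
Both complexes have coherent cohomology sheaves and commute with smooth base change. Work on an adapted chart at $z$, and put $N=K(f^+,f^-;E)$. Shrink so that $o$ lies in the support of every non-zero $\lambda$-weight part of $N$; if $o\notin\Supp E$, shrink so that $E=0$. Then $N$ has the same $\lambda$-weights as $K(f;E)$.

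The module $E'=K(f^-;E)$ has finitely generated cohomology over a non-negatively graded ring, so its weights are bounded below. Its lowest weight part agrees with that of $K(f^+;E')=N$. By Lemma~\ref{lem:chart}, it also agrees with that of $R^+\otimes_RE'=\sigma^*p^*E$. Thus $\sigma^*p^*E$ has lowest weight $\lo_z(E)$ on the chart, and this part is bounded.

Similarly, $E''=K(f^+;E)\langle-e\rangle$ has top weight $\hi_z(E)$. Put $Q=p^!E=\mathrm{RHom}_R(R^+,E)$. Since $f^+$ vanishes in $\pi_0R^+$, the module
\begin{align*}
\mathrm{RHom}_R(R^+,E'')=K(f^+;Q)\langle-e\rangle
\end{align*}
is the direct sum of $Q[r]$ and of shifts of modules $Q\langle-d\rangle$ with $d>0$. By Lemma~\ref{lem:chart}(ii), the weights of $Q$ are bounded above, and $Q[r]$ and $E''$ have the same top weight part. Finally, $\sigma^*p^!E=K(f^-;Q)$ has the same top weight part as $Q$. Finitely many charts cover $\fZ$, so the lemma follows.
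\end{proof}

\begin{prop}\label{prop:window}
Let $w$ be a locally constant real function on $\fZ$.
\begin{enumerate}
\item Every object of $\Coh(\fM^\circ)$ has a coherent extension $E$ with $\hi(E)\leq w<\lo(E)$.
\item If $\hi(G)\leq w<\lo(E)$, then $\Hom(E,G)\cong\Hom(j^*E,j^*G)$.
\item The functor $\Upsilon$ identifies $\Coh(\fZ)_w$ with the category of $E$ supported on $\fS$ such that $\hi(E)\leq w\leq\lo(E)$.
\end{enumerate}
Here $\Coh(\fZ)_w$ is zero on the components where $w\notin\mathbb{Z}$.
\end{prop}
\begin{proof}
The components of $\fS$ are disjoint closed substacks, and each step below can be carried out on them separately. So we treat $w$ as a constant. For $A\in\Coh(\fZ)_u$, Lemmas~\ref{lem:baric} and~\ref{lem:extreme} give
\begin{align*}
\Hom(E,\Upsilon A)&=\Hom((\sigma^*p^*E)_u,A)&&\text{if }\lo(E)\geq u,\\
\Hom(\Upsilon A,E)&=\Hom(A,(\sigma^*p^!E)_u)&&\text{if }\hi(E)\leq u.
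\end{align*}
On a chart, the counit $(\sigma^*p^*\Upsilon A)_u\to A$ is the weight $u$ part of $R^+\otimes_RA\to A$. This is left inverse to $A\to R^+\otimes_RA$, so it is an isomorphism by Lemma~\ref{lem:chart}(ii). Hence $\Upsilon$ is fully faithful on $\Coh(\fZ)_u$. Writing $\mathcal{C}_u$ for the image, we obtain
\begin{align}\label{eq:peel}
\{\lo\geq u\}=\langle\mathcal{C}_u,\{\lo>u\}\rangle,\qquad\{\hi\leq u\}=\langle\{\hi<u\},\mathcal{C}_u\rangle.
\end{align}

(i) Take any coherent extension. By the second decomposition, we can arrange $\hi\leq w$ by removing finitely many factors in $\mathcal{C}_u$ with $u>w$. By the first, we can then arrange $\lo>w$ by removing factors in $\mathcal{C}_u$ with $u\leq w$. These last steps preserve $\hi\leq w$.

(ii) For $F\in\Coh(\fS)$ the complex $\sigma^*F$ is coherent, so the filtration~\eqref{eq:gr} is finite by Lemma~\ref{lem:baric}. By d\'evissage, the $\mathcal{C}_u$ generate the coherent complexes supported on $\fS$. They are semiorthogonal by~\eqref{eq:peel}. So any such complex $C$ fits in a triangle $C_{>w}\to C\to C_{\leq w}$, whose outer terms are generated by the $\mathcal{C}_u$ in the indicated ranges.

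Let $\Gamma G$ be the fiber of $G\to j_*j^*G$. A map $E\to\Gamma G[n]$ factors through some $C$ as above. We have $\Hom(C_{>w},\Gamma G)=\Hom(C_{>w},G)=0$, so the map factors through $C_{\leq w}$. It vanishes because $\Hom(E,C_{\leq w})=0$.

(iii) By~\eqref{eq:peel} there is a triangle $E_1\to E\to\Upsilon A$ with $A\in\Coh(\fZ)_w$ and $\hi(E_1)\leq w<\lo(E_1)$. Since $j^*E_1=0$, part (ii) gives $E_1=0$.
\end{proof}

\subsection{The maximum principle}
Let $m$ be a bound compatible with $\fS$. We put $w:=m'(\lambda)$, which is a locally constant function on $\fZ$. Since $m'(-\lambda)=-w$, every $E\in\LL(\fM,m)$ satisfies
\begin{align}\label{eq:closedwindow}
\hi(E)\leq w\leq\lo(E).
\end{align}
The following partial converse is the main step of the paper.

\begin{thm}\label{thm:max}
Let $E\in\Coh(\fM)$ satisfy~\eqref{eq:closedwindow} and $\hi(E)<\lo(E)$. If $j^*E\in\LL(\fM^\circ,m)$, then $E\in\LL(\fM,m)$.
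\end{thm}
\begin{proof}
By Lemma~\ref{lem:center}, we must show that $b_E(\xi)\leq m'(\xi)$ for every $z\in\fZ(k)$ and every cocharacter $\xi$ of $\Aut(z)$. Take an adapted chart whose torus contains $\xi$. We may assume that $P\neq\emptyset$. Define a continuous piecewise linear function on $\mathbb{R}$ by
\begin{align*}
h(s)=\max_{\chi\in P}\langle\xi+s\lambda,\chi\rangle-\sum_{i=1}^r\langle\xi+s\lambda,\beta_i\rangle_++\kappa(\xi)-m'(\xi)-sw.
\end{align*}
It has finitely many break points, all rational. For $s=l/n$ with $n>0$, put $\eta=n\xi+l\lambda$. By~\eqref{eq:b} and compatibility,
\begin{align}\label{eq:excess}
nh(s)=b_E(\eta)-m'(\eta)=a_E(\eta)-m(\eta).
\end{align}

We claim that the slope of $h$ does not decrease at a rational point $s$ with $h(s)>0$. Let $v=\max_{\chi\in P}\langle\eta,\chi\rangle$, and let $P_\eta\subset P$ be the set where this maximum is attained. The slope of $h$ jumps at $s$ by
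\begin{align}\label{eq:jump}
\Bigl(\max_{\chi\in P_\eta}\langle\lambda,\chi\rangle-\min_{\chi\in P_\eta}\langle\lambda,\chi\rangle\Bigr)-\sum_{\langle\eta,\beta_i\rangle=0}\langle\lambda,\beta_i\rangle.
\end{align}
Let $f'$ consist of the coordinates of non-zero $\eta$-weight, and let $f^+_\eta,f^-_\eta,f^0_\eta$ be the remaining members of $f^+,f^-,f^0$. Shrink so that $f'$ defines $X^\eta$, and so that $m(\eta_x)$ and $c_{\eta_x}(\bL_g)$ are constant for $x\in X^\eta$. Let $N_v$ be the part of $K(f';E)$ of $\eta$-weight $v$. Then $P_\eta$ is the set of $T$-weights of $K(f^+_\eta,f^-_\eta,f^0_\eta;N_v)$.

For any $k$-point $x\in\Supp N_v$, formulas~\eqref{eq:nearby} and~\eqref{eq:excess} give
\begin{align*}
a_E(\eta_x)\geq a_E(\eta)>m(\eta)=m(\eta_x).
\end{align*}
Since $j^*E\in\LL(\fM^\circ,m)$, the point $x$ lies over $\fS$. Thus $f^+$ vanishes on $\Supp N_v$. It follows that
\begin{align*}
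N':=K(f^-_\eta,f^0_\eta;N_v)
\end{align*}
is supported at $o$, and so has finite-dimensional cohomology. It is non-zero, because $K(f^+_\eta;N')$ has weight set $P_\eta$. Now apply Lemma~\ref{lem:koszul} to $\lambda$ and to $-\lambda$. Each member of $f^+_\eta$, of weight $\beta_i$ say, raises the largest $\lambda$-weight by $\langle\lambda,\beta_i\rangle$ and leaves the smallest one unchanged. Hence~\eqref{eq:jump} is non-negative, which proves the claim.

By the claim, $\max(h,0)$ is convex. By~\eqref{eq:hilo}, the slope of $h$ is $\hi_z(E)-w\leq0$ for $s\gg0$, and $\lo_z(E)-w\geq0$ for $s\ll0$. So $\max(h,0)$ is bounded, and therefore constant. If this constant were positive, both slopes would vanish, contradicting $\hi_z(E)<\lo_z(E)$. Thus $h\leq0$, and $h(0)\leq0$ is the required inequality.
\end{proof}

\subsection{Semiorthogonal decomposition: one stratum}
\begin{thm}\label{thm:one}
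The functor $j^*\colon\LL(\fM,m)\to\LL(\fM^\circ,m)$ has a fully faithful left adjoint $j_!$ and a fully faithful right adjoint $j_\star$. Their images are defined by $\lo>w$ and by $\hi<w$, respectively. The functor $\Upsilon$ identifies $\LL(\fZ,m')$ with the kernel of $j^*$. Hence
\begin{align*}
\LL(\fM,m)=\langle\Upsilon\LL(\fZ,m'),j_!\LL(\fM^\circ,m)\rangle=\langle j_\star\LL(\fM^\circ,m),\Upsilon\LL(\fZ,m')\rangle.
\end{align*}
\end{thm}
\begin{proof}
Extend $F\in\LL(\fM^\circ,m)$ to an object $E$ with $\hi(E)\leq w<\lo(E)$, using Proposition~\ref{prop:window}(i). Then $E\in\LL(\fM,m)$ by Theorem~\ref{thm:max}. For $G\in\LL(\fM,m)$ we have $\Hom(E,G)=\Hom(F,j^*G)$, by~\eqref{eq:closedwindow} and Proposition~\ref{prop:window}(ii). So $E=j_!F$. The same argument with $w-\varepsilon$ in Proposition~\ref{prop:window}, for small $\varepsilon>0$, constructs $j_\star$.

By Lemma~\ref{lem:center}, we have $\Upsilon A\in\LL(\fM,m)$ if and only if $A\in\LL(\fZ,m')$, and such an $A$ has weight $w$. The description of the kernel now follows from~\eqref{eq:closedwindow} and Proposition~\ref{prop:window}(iii).
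\end{proof}

\subsection{Semiorthogonal decomposition: general case}\label{subsec:general}
We now drop quasi-compactness.

\begin{prop}\label{prop:big}
Let $\fS$ be a $\Theta$-stratum in any stack $\fM$, with $q$ smooth, and let $m$ be compatible with $\fS$. Then $j^*\colon\IndL(\fM,m)\to\IndL(\fM^\circ,m)$ preserves compact objects and has a fully faithful left adjoint $j_!$. We have
\begin{align*}
\LL(\fM,m)=\langle\Upsilon\LL(\fZ,m'),j_!\LL(\fM^\circ,m)\rangle
\end{align*}
with $\Upsilon$ fully faithful. The category $\IndL(\fM,m)$ is compactly generated if and only if $\IndL(\fZ,m')$ and $\IndL(\fM^\circ,m)$ are.
\end{prop}
\begin{proof}
Call a quasi-compact open $\fU\subset\fM$ \emph{saturated} if $\fU\cap\fS=q^{-1}(\fZ')$ for an open $\fZ'\subset\fZ$. Then $\fU\cap\fS$ is a $\Theta$-stratum of $\fU$ with center $\fZ'$. Given a quasi-compact open $\fU_0$, take any quasi-compact open $\fZ'\supset q(\fU_0\cap\fS)$. Any quasi-compact open lying between $\fU_0\cup q^{-1}(\fZ')$ and $\fM^\circ\cup q^{-1}(\fZ')$ is saturated. So the saturated opens compute all three ind-limit categories.

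The three subcategories in Theorem~\ref{thm:one} are defined by pointwise conditions. Hence $\Upsilon$, $j_!$ and $j_\star$ commute with restriction between saturated opens. We take ind-completions and pass to the limit. This gives continuous adjoint functors $j_!\dashv j^*\dashv j_\star$, with $j_!$ and $j_\star$ fully faithful, and an equivalence $\Upsilon$ from $\IndL(\fZ,m')$ to the kernel of $j^*$.

The cone of $j_!j^*\to\mathrm{id}$ defines a left adjoint $\Upsilon^L$ of $\Upsilon$, and the fiber of $\mathrm{id}\to j_\star j^*$ defines a continuous right adjoint. So $j_!$, $j^*$, $\Upsilon^L$ and $\Upsilon$ have continuous right adjoints, and they preserve compact objects. The assertions follow from the triangle $j_!j^*E\to E\to\Upsilon\Upsilon^LE$ and the essential surjectivity of $j^*$ and $\Upsilon^L$.
\end{proof}

\begin{thm}\label{thm:general}
Let $\fM$ have a $\Theta$-stratification such that every $q_\mu$ is smooth. Let $m$ be a bound compatible with every $\fS_\mu$, and let $m_\mu$ be the induced bound on $\fZ_\mu$. Then there is a semiorthogonal decomposition, in decreasing order of $\mu$,
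\begin{align*}
\LL(\fM,m)=\bigl\langle\Upsilon_\mu\LL(\fZ_\mu,m_\mu),\ j_!\LL(\fM_{\preceq0},m):\mu\in I\setminus\{0\}\bigr\rangle.
\end{align*}
The functors $\Upsilon_\mu$ and $j_!$ are fully faithful, and $j_!$ is left adjoint to restriction. The category $\IndL(\fM,m)$ is compactly generated if and only if $\IndL(\fM_{\preceq0},m)$ and all $\IndL(\fZ_\mu,m_\mu)$ are.
\end{thm}
\begin{proof}
We use transfinite induction on $I$. We add to the statement that each restriction $j_\mu^*\colon\IndL(\fM,m)\to\IndL(\fM_{\preceq\mu},m)$ preserves compact objects and has a fully faithful left adjoint $j_{\mu!}$. The functor $\Upsilon_\mu$ is $j_{\mu!}p_{\mu*}q_\mu^*$. If $I$ has a largest element different from $0$, the inductive step is Proposition~\ref{prop:big}.

Suppose that $I$ has no largest element. Every quasi-compact open lies in some $\fM_{\preceq\mu}$, so
\begin{align*}
\IndL(\fM,m)=\lim_\mu\IndL(\fM_{\preceq\mu},m).
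\end{align*}
The transition functors have fully faithful left adjoints. Therefore the $!$-extensions of $F\in\IndL(\fM_{\preceq\mu},m)$ to the larger $\fM_{\preceq\mu'}$ form a compatible system. This defines a fully faithful left adjoint $j_{\mu!}$ of $j_\mu^*$, and it preserves compact objects.

For any $E$, the map $\operatorname{colim}_\mu j_{\mu!}j_\mu^*E\to E$ is an isomorphism, as one checks on each $\fM_{\preceq\mu}$. If $E$ is compact, it is a retract of some $j_{\mu!}j_\mu^*E$. Then $E=j_{\mu!}F$, and $F$ is compact because $j_{\mu!}$ is continuous and fully faithful. Thus $\LL(\fM,m)$ is the increasing union of the categories $j_{\mu!}\LL(\fM_{\preceq\mu},m)$. By induction, this gives the decomposition, and shows that each $j_\mu^*$ preserves compact objects.

If $\IndL(\fM,m)$ is compactly generated, so is each $\IndL(\fM_{\preceq\mu},m)$, since $j_\mu^*$ is essentially surjective. The converse follows from the colimit formula for $E$.
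\end{proof}

Together with Lemma~\ref{lem:balanced}, this proves Theorem~\ref{intro:main}.

\section{Examples and counterexamples}\label{sec:examples}
We first give cases in which the hypotheses of Theorem~\ref{intro:main} hold, and then study what happens when $q$ is not smooth.

\subsection{Examples}\label{subsec:examples}
Following~\cite{SVdB,BPT}, call $\fM$ \emph{quasi-symmetric} if, for every point $x$ and every torus $T\subset G_x$, the weights of the virtual representation $\bL_\fM|_x$ on each line through the origin sum to zero. Symmetric stacks are quasi-symmetric. Comparing the two sides of~\eqref{eq:balanced} line by line shows that every $\Theta$-stratum of a quasi-symmetric stack is balanced.

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
In both cases the strata are balanced. If $\fM$ is smooth, then $q$ is smooth by~\eqref{eq:cot}. If $\bL_\fM$ is self-dual, then it has Tor amplitude $[-1,1]$ and $\mathcal{H}^{-1}(\bL_\fM|_x)\cong\mathfrak{g}_x$. This space has non-negative $\lambda$-weights, so $q$ is again smooth.
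\end{proof}

\begin{example}
(1) The derived stack of Higgs bundles of fixed rank and degree on a smooth projective curve has a self-dual cotangent complex in every characteristic. Its stabilizers are unit groups of algebras, hence smooth. Applying Corollary~\ref{intro:cor} to its Harder--Narasimhan stratification extends the compact generation and the decomposition~\eqref{intro:sod}, proved in~\cite{PT} in characteristic zero, to $\mathrm{GL}_r$ in positive characteristic.

(2) The hypotheses of Theorem~\ref{intro:main} pass from $\fM$ to $\fM\times_BB'$, for any map $\fM\to B$ to a derived scheme and any finitely presented map $B'\to B$ of derived schemes. They also pass to $\fM\times\fN$, with strata $\fS_\mu\times\fN$, for any $\fN$ with perfect cotangent complex. Indeed, $\bL^{<0}$ and $\bL^{>0}$ are simply pulled back. These stacks need not be quasi-smooth. In the second case they need not be symmetric, and the centers need not have good moduli spaces.

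(3) Condition~\eqref{eq:balanced} cannot be omitted. Take the origin as a stratum of $\mathbb{A}^n/\Gm$, with the scaling action and $n\geq3$. The limit category is generated by at most $n/2+1$ line bundles, so it does not map onto $\Coh(\mathbb{P}^{n-1})$.
\end{example}

\subsection{The converse theorem}\label{subsec:converse}
From now on $k$ has characteristic zero. Let $\fM$ be quasi-compact and quasi-smooth, and let $\fS$ be a balanced $\Theta$-stratum. Then $q$ is quasi-smooth. We put $m=m_\delta$ and $w=m'(\lambda)$.

\begin{lemma}\label{lem:bad}
Let $z$ be a closed point of $\fZ$ such that $q$ is not smooth at $\sigma(z)$. Then there is $H\in\Coh(\fS)$, supported on $q^{-1}(z)$ and non-zero at $\sigma(z)$, with $\hi_z(p_*H)\leq w<\lo_z(p_*H)$.
\end{lemma}
\begin{proof}
The point $\sigma(z)$ is closed, because every point of $q^{-1}(z)$ specializes to it. The cocharacter $\lambda$ is central in $\Aut(z)$, and it is non-trivial since $\bL^{<0}|_z\neq0$. So $\Aut(z)$ has non-zero representations $V$ of pure and arbitrarily large $\lambda$-weight $u$. Let $H_0$ be the sheaf on the residual gerbe of $\sigma(z)$ obtained from $V$ via $q$. Since $\lo_z(p_*H_0)-u$ is independent of $V$, we may assume that $\lo_z(p_*H_0)>w$.

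On an adapted chart, $H_0$ is the skyscraper sheaf $V$ at $o$. Let $\Spec\overline{R}$ be the fiber of $X^+\to X^0$ over $o$. Then $\sigma^*H_0$ is given by
\begin{align*}
R^0\otimes_{R^+}V=(k\otimes_{\overline{R}}k)\otimes V=\Sym\bigl(\bL_X|_o^{<0}[1]\bigr)\otimes V.
\end{align*}
Its weights are at most $u$, and each weight part is finite-dimensional. The weights are unbounded below, because $\mathcal{H}^{-1}(\bL_X|_o^{<0})=\mathcal{H}^{-1}(\bL^{<0}|_z)\neq0$.

Let $H$ be the cone of $(H_0)_{\geq\lfloor w\rfloor+1}\to H_0$. By~\eqref{eq:gr} and Lemma~\ref{lem:baric}, the source is a finite extension of objects $q^*A$, where $A$ is coherent, supported at $z$, and of weight greater than $w$. So $H$ is coherent and supported on $q^{-1}(z)$, and $\lo_z(p_*H)>w$. Also $\sigma^*H$ is non-zero, with weights $\leq w$.

The ring $R^+$ is non-positively graded with weight zero part $R^0$. Hence on the chart $H$ and $R^0\otimes_{R^+}H$ have the same top weight, and this is at most $w$. Using the coordinates $(f^-,f^0)$ on $X^+$, we get $\hi_z(p_*H)\leq w$.
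\end{proof}

For a vector bundle $W$, put $U=W\oplus W^\vee$. The preimage $\fS_W$ of $\fS$ in $\Filt(\fM_W)$ is the total space of the subbundle $(p^*U)_{\geq0}\subset p^*U$, so it is a $\Theta$-stratum. Write $U|_\fZ=U^{<0}\oplus U^0\oplus U^{>0}$. Passing from $\fM$ to $\fM_W$ adds these three summands to the classes of $\bL^{<0}$, $\bL^0$ and $\bL^{>0}$. In particular $\fS_W$ is balanced. It is smooth over its center if $q$ is smooth.

\begin{proof}[Proof of Theorem~\ref{intro:converse}]
If $q$ is smooth, apply Theorem~\ref{intro:main}. Otherwise take $z$ and $H$ as in Lemma~\ref{lem:bad}. Let $T\subset\Aut(z)$ be a maximal torus, with cocharacter lattice $\Lambda$. Choose $W$ such that the $T$-weights of $W|_z$ which lie in $\lambda^\perp$ span $\lambda^\perp$. In case (i) we take $W=0$. In case (ii) a representation of $\mathrm{GL}_N$ will do, since $T\subset\mathrm{GL}_N$. Then $\xi\mapsto c_\xi(U^0)$ is a norm on $\Lambda_{\mathbb{R}}/\mathbb{R}\lambda$.

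Put $W_n=W^{\oplus2n}$ and $D=\det U^{>0}$, and let $\pi\colon\fS_{W_n}\to\fS$ be the projection. Let $E$ be the push-forward of $\pi^*(H\otimes q^*D^{-n})$ to $\fM_{W_n}$. Let $m'_n$ be the bound induced by $\delta$ on the center of $\fS_{W_n}$. Consider a graded point of that center with image $\xi$ in $\fZ$. By Lemma~\ref{lem:functorial} and the self-duality of $U$, at this graded point we have
\begin{align*}
b_E&=b_{p_*H}(\xi)-n\langle\xi,D\rangle-2nc_\xi(U^0),\\
m'_n&=m'(\xi)-n\langle\xi,D\rangle-nc_\xi(U^0).
\end{align*}
By Lemma~\ref{lem:center}, the object $E$ lies in $\LL(\fM_{W_n})_\delta$ provided that
\begin{align}\label{eq:room}
b_{p_*H}(\xi)-m'(\xi)\leq nc_\xi(U^0)\quad\text{for all }\xi.
\end{align}
The left side is $-\infty$ away from $z$, and every cocharacter of $\Aut(z)$ is conjugate into $T$. On $\Lambda_{\mathbb{R}}$ the left side extends to a piecewise linear, hence Lipschitz, function. It is non-positive on $\mathbb{R}\lambda$ by Lemma~\ref{lem:bad}. So~\eqref{eq:room} holds for $n\gg0$.

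If~\eqref{intro:sod} held for $\fM_{W_n}$, then $E$ would have the form $\Upsilon A$, because $j^*E=0$. Such an object satisfies $\hi\geq\lo$ at every point of the center in its support. But $\hi(E)<\lo(E)$ at the points over $z$, which is a contradiction.
\end{proof}

\subsection{Failure of compact generation}\label{subsec:counter}
We start from the toy model of~\cite[Subsection~5.1]{T1}. For $i\in\frac12+\mathbb{Z}$, let
\begin{align*}
\X_i=\Spec k[x,y]/\Gm,
\end{align*}
where $x$ and $y$ have weights $1$ and $-1$, and let $o_i$ be the origin. The stack $\X=\bigcup_i\X_i$ is obtained by identifying $\{y\neq0\}\subset\X_i$ with $\{x\neq0\}\subset\X_{i+1}$, both being $\Spec k[xy]$. The line bundles $\cO_{\X_i}(1)$ glue to a line bundle $\cO(1)$. By loc.\ cit., $\X$ has a locally finite $\Theta$-stratification defined by numerical data, in which each center is $\bgm\sqcup\bgm$. We set
\begin{align*}
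V:=\cO(1)\oplus\cO(-1),\qquad\fM:=\Spec_\X\Sym(V^\vee[1]).
\end{align*}
This stack is quasi-smooth and symmetric, with classical truncation $\iota\colon\X\hookrightarrow\fM$. So it satisfies conditions (i), (ii) and (iv) of Subsection~\ref{subsec:background}. Condition~(iii) fails, since $V^\vee$ has weights of both signs.

\begin{proof}[Proof of Theorem~\ref{intro:counter}]
Let $\cR=\Sym(V[-2])$. On $\X_i$ this is $k[x,y,u,v]$, where $u$ and $v$ have degree $2$ and weights $1$ and $-1$. By linear Koszul duality (see~\cite{MR}), the functor $\iota^!$ identifies $\IndCoh(\fM)$ with the category of $\cR$-modules in $\QCoh(\X)$. This is compatible with restriction to open substacks, and sends $\iota_*F$ to $\cR\otimes F$. Put $\cR'=\cR[(uv)^{-1}]$, and let $\cD\subset\IndCoh(\fM)$ be the full subcategory of $\cR'$-modules.

\emph{Step 1: $\cD\subset\IndL(\fM)_0$.} We may work over a finite union $\mathcal{U}$ of the $\X_i$. There $\IndCoh$ is the ind-completion of $\Coh$ by~\cite{DG1}. So the objects $\cR'\otimes F$ with $F\in\Coh(\mathcal{U})$ generate the $\cR'$-modules under colimits. Let $\mathcal{T}\subset\Coh(\mathcal{U})$ be the thick subcategory of those $F$ for which $\cR'\otimes F$ lies in the ind-limit category. It is stable under twisting by $\cO(\pm1)$, because $\cR'\otimes\cO(1)$ is a shift of $\cR'$.

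The bound $m_0$ is zero. So $\iota_*F$ lies in the limit category if and only if the derived fiber of $F$ at each $o_i$ has weights in $[-1,1]$. In that case $F\in\mathcal{T}$, since $\cR'\otimes F$ is a colimit of shifts of $\cR\otimes F$. This applies to the structure sheaf of every integral closed substack of $\mathcal{U}$: near $o_i$ it is $k[x,y]$, $k[x]$, $k[y]$, $k$ or $0$. Every coherent sheaf on such a substack is generically a sum of twists of its structure sheaf. By d\'evissage, $\mathcal{T}=\Coh(\mathcal{U})$.

The inclusion $\cD\subset\IndL(\fM)_0$ is continuous and has the left adjoint $\cR'\otimes_\cR(-)$. So if $\IndL(\fM)_0$ is compactly generated, then so is $\cD$.

\emph{Step 2: $\cD$ is not compactly generated.} Let $M\in\cD$ be compact, and put $K_i=\cR'\otimes\cO_{o_i}$. The supports of the $K_i$ form a locally finite family, so $\bigoplus_iK_i[n_i]=\prod_iK_i[n_i]$ for all integers $n_i$. By compactness, $\Hom(M,K_i)=0$ for all but finitely many $i$. Fix such an $i$.

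Push-forward along $\X_i\hookrightarrow\X$ is continuous, so $M_i=M|_{\X_i}$ is compact. That is, $M_i$ is a perfect graded module over $R'=k[x,y,u^{\pm1},v^{\pm1}]$. The complex $\Hom(M,K_i)$ is the weight zero part of the dual of $K(x,y;M_i)$ over $k[u^{\pm1},v^{\pm1}]$. Since $u$ is invertible of weight one, all weight parts of this dual vanish, and so $K(x,y;M_i)=0$. By Nakayama's lemma, the finitely generated $R'$-module $H^*(M_i)$ vanishes at the prime $(x,y)$. In particular it is torsion.

The open substack $\X^\times=\{xy\neq0\}\cong\Gm$ is common to all the $\X_i$. We have shown that, for every compact $M$, the module $H^*(M|_{\X^\times})$ is torsion over the domain $H^*(\cR'|_{\X^\times})$. This property is preserved by shifts, cones and direct sums, and it fails for $\cR'$. Therefore the compact objects do not generate $\cD$.
\end{proof}

\end{document}
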